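\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\T}{\mathcal T}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large Bol's inequality, sphere covering and global uniqueness for Liouville systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} {\small
We consider the Liouville system
\[
-\Delta w_i=\sum_{j=1}^n a_{ij}e^{w_j},\qquad i=1,\dots,n,
\]
in a simply connected planar domain, where $A=(a_{ij})$ is any symmetric, nonnegative and irreducible matrix. We prove that a subsolution with subcritical masses is less concentrated, component by component, than the radial solution on the disk with the same masses. Concentration is measured by capacity, and no boundary condition is imposed.

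This comparison theorem extends Bol's isoperimetric inequality and the sphere covering inequality of Gui and Moradifam to Liouville systems, in forms that are sharp for every subcritical mass vector. For the Dirichlet problem it gives the optimal domain-independent a priori bound in the whole subcritical region, and the exact set of subcritical masses that force a solution to be minimal. It also gives global uniqueness, non-degeneracy and symmetry theorems which assume nothing about blowup.}

\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^2$ be a bounded simply connected domain and let $I=\{1,\dots,n\}$. We study the inequalities
\begin{equation}\label{sub}
\Delta w_i+\sum_{j=1}^n a_{ij}e^{w_j}\ge 0\quad\mbox{in }\Omega,\qquad i\in I,
\end{equation}
and the mean field system
\begin{equation}\label{mf}
-\Delta u_i=\sum_{j=1}^n a_{ij}\rho_j\frac{h_je^{u_j}}{\int_\Omega h_je^{u_j}}\quad\mbox{in }\Omega,\qquad u_i=0\quad\mbox{on }\partial\Omega,\qquad i\in I.
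\end{equation}
The $\rho_i$ are positive constants. The $h_i\in C^\infty(\Omega)$ are positive and bounded, with $\Delta\log h_i\ge0$. Solutions of (\ref{mf}) belong to $C^\infty(\Omega)\cap C(\overline\Omega)$. Throughout the paper we assume
\begin{itemize}
\item[$(\mathcal H)$] $A=(a_{ij})_{n\times n}$ is symmetric, nonnegative, irreducible and nonzero.
\end{itemize}

Such systems describe equilibria of several attracting species, for instance in vortex statistics and chemotaxis. Their blowup theory on compact surfaces was developed by Lin and Zhang \cite{LZ10,LZ11,LZ13}. Cheng, Li and Zhang \cite{CLZ25} studied uniqueness and non-degeneracy of blowup solutions, following the scalar work \cite{BJLY}. That theory is local: it compares two solutions that are already known to concentrate at the same points. It also requires $A$ to be invertible, with inverse $(a^{ij})$ satisfying
\begin{itemize}
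\item[$(\mathcal H_2)$] $a^{ii}\le0$, $a^{ij}\ge0$ for $i\ne j$, and $\sum_ja^{ij}\ge0$.
\end{itemize}

For a single equation there is also a global theory, and it rests on Bol's inequality \cite{Bol,Ban}: if $\Delta w+e^w\ge0$ and $\rho=\int_\Omega e^w$, then
\begin{equation}\label{bol1}
\Big(\int_{\partial\Omega}e^{w/2}\Big)^2\ge\frac12\rho(8\pi-\rho).
\end{equation}
From (\ref{bol1}) come the uniqueness theorems of Suzuki \cite{Su}, Chang--Chen--Lin \cite{CCL} and Bartolucci--Lin \cite{BL}. So does the sphere covering inequality of Gui--Moradifam \cite{GM}, which they used to settle the Chang--Yang conjecture on $S^2$.

Much less is available for systems. Chanillo and Kiessling \cite{CK} applied isoperimetric inequalities to entire solutions of special systems. Gui, Jevnikar and Moradifam \cite{GJM} treated certain systems with two components by means of the scalar sphere covering inequality. The recent symmetry results in \cite{CLZ26} are perturbative. To our knowledge, neither inequality was known for a general Liouville system. The purpose of this paper is to prove both.

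\begin{definition}
A \emph{subsolution} is a map $w=(w_1,\dots,w_n)\in C^\infty(\Omega,\R^n)$ satisfying (\ref{sub}). Its \emph{masses} are the numbers $\int_\Omega e^{w_i}$.
\end{definition}

For $J\subset I$ set
\[
\Lambda_J(\rho)=8\pi\sum_{i\in J}\rho_i-\sum_{i,j\in J}a_{ij}\rho_i\rho_j,\qquad
\mathcal P=\{\rho\in(0,\infty)^n:\ \Lambda_J(\rho)>0\ \mbox{ for all }J\ne\emptyset\}.
\]
This is the subcritical region of Chipot, Shafrir and Wolansky \cite{CSW}. The set $\{\Lambda_I=0\}$ is the first critical hypersurface $\Gamma_1$ in \cite{CLZ25}. For each $\rho\in\mathcal P$ there is exactly one smooth radial solution $V=V^\rho$ of
\begin{equation}\label{model}
-\Delta V_i=\sum_ja_{ij}e^{V_j}\quad\mbox{in }B_1,\qquad\int_{B_1}e^{V_i}=\rho_i,\qquad i\in I.
\end{equation}
See \cite{CSW,LZ10}; a short proof is given in Proposition \ref{p:radial}. We write $b_i$ for the value of $V_i$ on $\partial B_1$.

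Let $\underline V\le V$ be the minimal solution of the same equations with boundary values $b_i$, and let $\underline\rho\le\rho$ be its mass vector. We define
\[
\mathcal S=\{\rho\in\mathcal P:\ \underline\rho=\rho\}.
\]
By Lemma \ref{l:box}, $\mathcal S$ contains every $\rho$ with $\sum_ja_{ij}\rho_j\le4\pi$ for all $i$. When $A=(1)$ we have $\mathcal P=(0,8\pi)$, $\underline\rho=\min\{\rho,8\pi-\rho\}$ and $\mathcal S=(0,4\pi]$.

For a compact set $K\subset\Omega$, let $\capa(K,\Omega)$ be the infimum of $\int|\nabla\varphi|^2$ over Lipschitz functions $\varphi$ with compact support in $\Omega$ and $\varphi\ge1$ on $K$. Put
\[
r(K)=\exp\big(-2\pi/\capa(K,\Omega)\big)\in[0,1).
\]
Thus $K$ has the same capacity in $\Omega$ as $\overline B_{r(K)}$ has in $B_1$. Our first result is the comparison theorem.

\begin{theorem}\label{t:comp}
Let $\rho\in\mathcal P$, and let $w$ be a subsolution with $\int_\Omega e^{w_i}\le\rho_i$ for all $i$. Then for every $i\in I$ and every compact $K\subset\Omega$,
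\begin{equation}\label{comp}
\int_Ke^{w_i}\le\int_{B_{r(K)}}e^{V_i^\rho}.
\end{equation}
In particular $w_i(x)+2\log R_\Omega(x)\le V_i^\rho(0)$, where $R_\Omega(x)$ is the conformal radius of $\Omega$ at $x$.
\end{theorem}

The second result is Bol's inequality for systems.

\begin{theorem}\label{t:bol}
Let $\Omega$ be smooth, and let $w\in C^\infty(\overline\Omega,\R^n)$ be a subsolution with mass vector $\rho$. Then
\begin{equation}\label{bol}
\sum_{i=1}^n\Big(\int_{\partial\Omega}e^{w_i/2}\Big)^2\ge4\pi\sum_{i=1}^n\rho_i-\frac12\sum_{i,j=1}^na_{ij}\rho_i\rho_j .
\end{equation}
If $\rho\in\mathcal P$, then each component satisfies
\begin{equation}\label{boli}
\int_{\partial\Omega}e^{w_i/2}\ge\int_{\partial B_1}e^{V_i^\rho/2}.
\end{equation}
Equality holds in (\ref{boli}) for one index $i$ if and only if $w_j=V_j^\rho\circ f+2\log|f'|$ for all $j$, where $f:\Omega\to B_1$ is a conformal map. In that case (\ref{bol}) is also an equality.
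\end{theorem}

The third result is the sphere covering inequality for systems. The two functions in it need not be ordered.

\begin{theorem}\label{t:sci}
Let $w$ be a subsolution with finite mass vector $\rho$. Suppose $v\in C^\infty(\Omega,\R^n)$ satisfies, for all $i\in I$,
\begin{equation}\label{pair}
\Delta v_i+\sum_ja_{ij}e^{v_j}\le\Delta w_i+\sum_ja_{ij}e^{w_j},\qquad\limsup_{x\to\partial\Omega}(w_i-v_i)\le0.
\end{equation}
\begin{itemize}
\item[$(1)$] If $\rho\in\mathcal P$, then $\int_\Omega(e^{w_i}-e^{v_i})^+\le\rho_i-\underline\rho_i$ for every $i$. In particular, $w\le v$ if $\rho\in\mathcal S$.
\item[$(2)$] If some component of $w-v$ is positive somewhere, then
\begin{equation}\label{sci}
\max_{i\in I}\ \sum_{j=1}^na_{ij}\int_\Omega\big(e^{v_j}+e^{w_j}\big)\ge8\pi .
\end{equation}
\end{itemize}
\end{theorem}

For every $\rho\in\mathcal P$, the pair $w=V^\rho$, $v=\underline V$ gives equality in (1). For $A=(1)$, (\ref{sci}) is the inequality of \cite{GM}.

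We now turn to (\ref{mf}). A solution is \emph{non-degenerate} if the linearized system has no nonzero solution vanishing on $\partial\Omega$.

\begin{theorem}\label{t:mf}
Consider problem (\ref{mf}).
\begin{itemize}
\item[$(1)$] If $\rho\in\mathcal P$, then a solution exists, and every solution satisfies
\[
0\le u_i\le V_i^\rho(0)-b_i,\qquad i\in I.
\]
The upper bound is attained when $\Omega=B_1$ and $h_i\equiv1$.
\item[$(2)$] The solution is unique and non-degenerate in each of the following cases:
\begin{itemize}
\item[$(a)$] $\rho\in\mathcal S$, for example $\sum_ja_{ij}\rho_j\le4\pi$ for all $i$;
\item[$(b)$] $A$ is invertible and satisfies $(\mathcal H_2)$, and $\sum_i\rho_i<8\pi\sum_{i,j}a^{ij}$.
\end{itemize}
\item[$(3)$] If $\Omega$ and all the $h_i$ are symmetric about a line, and $\sum_ja_{ij}\rho_j<8\pi$ for all $i$, then every solution is symmetric about that line.
\end{itemize}
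\end{theorem}

\begin{corollary}\label{cor}
$(1)$ Consider the Gelfand system $-\Delta u_i=\sum_ja_{ij}h_je^{u_j}$ in $\Omega$, with $u_i=0$ on $\partial\Omega$. A solution whose masses $\int_\Omega h_ie^{u_i}$ form a vector of $\mathcal S$ is the minimal solution, so there is at most one such solution. For every $\rho\in\mathcal P\setminus\mathcal S$ there is a non-minimal solution with masses $\rho$, on the disk and with constant $h_i$.

$(2)$ No subsolution on $\R^2$ has its mass vector in $\mathcal P$.
\end{corollary}

\begin{remark}
The existence statement in Theorem \ref{t:mf}(1) goes back to \cite{CSW}. Corollary \ref{cor}(2) extends Ding's lemma from \cite{CL}. Case (b) of Theorem \ref{t:mf}(2) is proved by a reduction to the scalar argument of \cite{Su,CCL}. The half-space in (b) touches $\{\Lambda_I=0\}$ at $\rho=8\pi A^{-1}(1,\dots,1)^T$, which is the case $m^*=4$ of \cite{CLZ25}. We do not determine the largest set of masses for which (\ref{mf}) is uniquely solvable on every simply connected domain.
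\end{remark}

The scalar proofs rearrange all functions with respect to one metric $e^w|dx|^2$, whose curvature is bounded above. Two things go wrong for a system. First, the curvature of $e^{w_i}|dx|^2$ involves the ratios $e^{w_j-w_i}$, on which there is no bound. Second, the components have different level sets, so an estimate along the level sets of one component says nothing about the others.

We therefore measure every set by its capacity, which is the same for all $n$ conformal metrics. The largest masses carried by sets of a given capacity then satisfy a closed system of inequalities $m\le\T m$. The operator $\T$ preserves order, and its fixed point is the radial solution. A sliding argument completes the comparison.

The tools are classical. The level set estimates are in the manner of Talenti \cite{Ta} and Bandle \cite{Ban}, and isocapacitary inequalities are due to P\'olya--Szeg\H o \cite{PS} and Maz'ya \cite{Ma}. Comparison of cumulative masses, with Euclidean area in place of capacity, was used for chemotaxis by D\'iaz and Nagai \cite{DN}. The new step is Proposition \ref{p:one}, together with its use to close the system.

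Section 2 treats the radial system and collects facts about capacity. Section 3 contains the estimate for one component. Theorems \ref{t:comp}--\ref{t:sci} are proved in Section 4, and Theorem \ref{t:mf} in Section 5. The appendix supplies the estimate needed under $(\mathcal H_2)$.

\section{Preliminary results}

\noindent{\bf Notations.}
\begin{itemize}
\item Inequalities between vectors are componentwise.
\item $\mathcal M$ is the set of nondecreasing integrable functions $N:(-\infty,0]\to[0,\infty)$. We put $N(-\infty)=0$.
\item For $N\in\mathcal M$ and $t\le0$,
\[
U_N(t)=\frac1{2\pi}\int_t^0N(s)\,ds,\qquad\Phi_N(t)=\int_{-\infty}^te^{2s+U_N(s)}\,ds .
\]
If $N(t)$ is the mass of a radial density in $B_{e^t}$, then $U_N(\log|x|)$ is its Dirichlet potential in $B_1$. Since $U_N$ is bounded and nonincreasing, $\Phi_N\le Ce^{2t}$ and $\Phi_N'\le2\Phi_N$.
\item $\tau_\Omega(K)=\log r(K)=-2\pi/\capa(K,\Omega)\in[-\infty,0)$. We omit the subscript when the domain is clear.
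\end{itemize}

\subsection{The radial system}

Fix $\rho\in(0,\infty)^n$. For $m\in\mathcal M^n$ define
\[
(\T m)_i(t)=\rho_i\,\frac{\Phi_{N_i}(t)}{\Phi_{N_i}(0)},\qquad N_i=(Am)_i=\sum_ja_{ij}m_j .
\]
The operator $\T$ preserves order. Indeed, if $N\le\widetilde N$, then $U_{\widetilde N}-U_N$ is nonincreasing. Hence the ratio $\Phi_{\widetilde N}(t)/(\Phi_{\widetilde N}(0)-\Phi_{\widetilde N}(t))$ is at least the same ratio for $N$.

The fixed points of $\T$ are exactly the functions
\begin{equation}\label{M}
M_i(t)=\int_{B_{e^t}}e^{V_i},
\end{equation}
where $V$ is a smooth radial solution of (\ref{model}). In this correspondence $V_i(x)=b_i+U_{(AM)_i}(\log|x|)$ and $M_i'(0)=2\pi e^{b_i}$.

\begin{lemma}\label{l:poh}
If $m\le\widetilde m:=\T m$, then $4\pi\sum_i\widetilde m_i'(t)\ge\Lambda_I(\widetilde m(t))$ for all $t\le0$. Equality holds if $m=\T m$.
\end{lemma}
\pf For almost every $t$,
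\[
\widetilde m_i''=\widetilde m_i'\Big(2-\frac{(Am)_i}{2\pi}\Big)\ge\widetilde m_i'\Big(2-\frac{(A\widetilde m)_i}{2\pi}\Big).
\]
Since $A$ is symmetric, the right sides add up to $\frac1{4\pi}\frac d{dt}\Lambda_I(\widetilde m)$. Integrate from $-\infty$.
\done

\begin{proposition}\label{p:radial}
Let $\rho\in\mathcal P$. Then $\T$ has a unique fixed point $M$. Every $m\in\mathcal M^n$ with $m\le\T m$ satisfies $m\le M$.
\end{proposition}
\pf {\bf Step 1. Existence.} Choose $c>0$ with $\Lambda_J(\rho)\ge4\pi c\sum_{i\in J}\rho_i$ for all $J$. The function $\Lambda_I(x)-4\pi c\sum_ix_i$ is concave in each variable separately. It is nonnegative at the vertices of the box $0\le x\le\rho$, hence on the whole box (compare \cite[Section 2]{CLZ26}).

The sequence $m^0=0$, $m^{k+1}=\T m^k$ is increasing. By Lemma \ref{l:poh}, $\sum_i(m_i^k)'\ge c\sum_im_i^k$, and so $\sum_im_i^k(t)\le e^{ct}\sum_i\rho_i$. By dominated convergence, the limit $M$ lies in $\mathcal M^n$ and is a fixed point.

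{\bf Step 2. Sliding.} Let $M$ be any fixed point, and let $m\le\T m$. For $s\ge0$ put $M^s(t)=M(\min\{t+s,0\})$. We have $m_i\le\min\{\rho_i,Ce^{2t}\}$ and $M\ge\T0=\rho e^{2t}$. Therefore $m\le M^s$ for large $s$. Let $s\ge0$ be the least number with this property, and suppose that $s>0$.

For $t\le-s$, the functions $U_{(AM^s)_i}(t)$ and $U_{(AM)_i}(t+s)$ differ by a constant. It follows that
\[
(\T M^s)_i(t)=\theta_iM_i(t+s)\quad\mbox{for }t\le-s,\qquad\theta_i=\frac{(\T M^s)_i(-s)}{\rho_i}<1.
\]
Choose $\delta\in(0,s)$ with $e^{2\delta}\theta_i\le1$ for all $i$. For $t\le-s+\delta$, the inequality $\Phi_N'\le2\Phi_N$ gives
\[
(\T M^s)_i(t)\le e^{2\delta}(\T M^s)_i(t-\delta)=e^{2\delta}\theta_iM_i(t+s-\delta)\le M_i^{s-\delta}(t).
\]
For $t\ge-s+\delta$ we have $\T M^s\le\rho=M^{s-\delta}$. Thus $m\le\T m\le\T M^s\le M^{s-\delta}$, which contradicts the choice of $s$.

Hence $m\le M$. Applying this to two fixed points proves uniqueness.
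\done

For $\rho\in\mathcal P$ define $V^{(0)}=b$ and
\begin{equation}\label{iter}
-\Delta V_i^{(k+1)}=\sum_ja_{ij}e^{V_j^{(k)}}\quad\mbox{in }B_1,\qquad V_i^{(k+1)}=b_i\quad\mbox{on }\partial B_1 .
\end{equation}
By the maximum principle this sequence increases and stays below every solution with boundary values $b$. Its limit is therefore the minimal solution $\underline V$, which is radial.

\begin{lemma}\label{l:box}
For $\rho\in\mathcal P$,
\begin{equation}\label{two}
\sum_i(\rho_i-\underline\rho_i)\big(8\pi-(A\rho)_i-(A\underline\rho)_i\big)=0 .
\end{equation}
Moreover, $\rho\in\mathcal S$ whenever $\rho\in(0,\infty)^n$ and $(A\rho)_i\le4\pi$ for all $i$.
\end{lemma}
\pf Lemma \ref{l:poh} at $t=0$, applied to $V$ and to $\underline V$, gives $\Lambda_I(\rho)=8\pi^2\sum_ie^{b_i}=\Lambda_I(\underline\rho)$. This is (\ref{two}).

If $(A\rho)_i\le4\pi$ for all $i$, then $\rho\in\mathcal P$. Suppose that $\underline\rho\ne\rho$. By irreducibility and the strong maximum principle, $\underline V_i<V_i$ in $B_1$ for every $i$. Then every term in (\ref{two}) is positive, which is impossible.
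\done

\subsection{Capacity}

We use two elementary facts. If $K\subset D$ is compact and $D\Subset\Omega$, then
\begin{equation}\label{grot}
\tau_\Omega(K)\le\tau_D(K)+\tau_\Omega(\overline D).
\end{equation}
To see this, take a convex combination of test functions for the two condensers, truncated at $1$; their gradients have disjoint supports. Also, filling in the holes of $K$ does not change $\tau_\Omega(K)$. The holes lie in $\Omega$ because $\Omega$ is simply connected, and a test function may be set equal to $1$ in them.

\begin{definition}
Let $\mu\ge0$ be a continuous density on $\Omega$ and let $m\in\mathcal M$. We write $\mu\prec m$ if $\int_K\mu\le m(\tau(K))$ for all compact $K\subset\Omega$.

Let $u$ be continuous on $\Omega$, and let $U$ be continuous and nonincreasing on $[-\infty,0]$. We write $u\vartriangleleft U$ if $\min_Ku\le U(\tau(K))$ for all nonempty compact $K\subset\Omega$.
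\end{definition}

Taking $K$ to be a point shows that $u\vartriangleleft U$ implies $u\le U(-\infty)$. It also implies $\Gamma(u)\vartriangleleft\Gamma(U)$ for every continuous nondecreasing function $\Gamma$.

\begin{lemma}\label{l:pot}
Let $\nu\prec N$. Suppose $u\in C^\infty(\Omega)$ satisfies $-\Delta u\le\nu$ and $\limsup_{x\to\partial\Omega}u\le0$. Then $u\vartriangleleft U_N$.
\end{lemma}
\pf We may assume that $\max u>0$. For $0<s<\max u$ the set $K_s=\{u\ge s\}$ is compact. Put $q(s)=N(\tau(K_s))$, a nonincreasing function. At regular values $s$,
\[
0<\int_{\{u=s\}}|\nabla u|\le\int_{K_s}\nu\le q(s).
\]
So $q>0$ by Sard's theorem, and $T(s)=-2\pi\int_0^sd\sigma/q(\sigma)$ is locally Lipschitz and decreasing.

Fix $0<\varepsilon<s$. Consider the function that equals $\int_\varepsilon^{\min\{u,s\}}d\sigma/q(\sigma)$ on $K_\varepsilon$ and vanishes elsewhere. On $K_s$ it equals $\int_\varepsilon^sd\sigma/q$. By the coarea formula, its Dirichlet integral is at most the same number. Letting $\varepsilon\to0$, we obtain $\tau(K_s)\le T(s)$, and hence $q(s)\le N(T(s))$. Therefore
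\[
s=\frac1{2\pi}\int_0^sq\,|T'|\,d\sigma\le\frac1{2\pi}\int_{T(s)}^0N=U_N(T(s))\le U_N(\tau(K_s)).
\]
A compact set $K$ is contained in $K_s$ for all $0<s<\min_Ku$, and the lemma follows.
\done

\begin{lemma}\label{l:prod}
Let $\mu\prec m$, where $m$ is continuous. If $f\ge0$ and $f\vartriangleleft F$ with $F\ge0$, then
\[
f\mu\prec\int_{-\infty}^tF\,dm .
\]
In particular $\int_\Omega f\mu\le\int_{-\infty}^0F\,dm$.
\end{lemma}
\pf Let $K$ be compact and put $K_s=K\cap\{f\ge s\}$. If $K_s\ne\emptyset$, then $F\ge s$ on $(-\infty,\tau(K_s)]$. Also $\tau(K_s)\le\tau(K)$. So
\[
\int_{K_s}\mu\le m(\tau(K_s))\le\int_{-\infty}^{\tau(K)}{\bf 1}_{\{F\ge s\}}\,dm .
\]
Integrate in $s$ over $(0,\infty)$.
\done

\section{A comparison estimate for one component}

The starting point is Carleman's inequality \cite{Ca,Ban}. Let $h$ be harmonic in a smooth Jordan domain $D$ and smooth up to the boundary. Then
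\begin{equation}\label{carl}
\Big(\int_{\partial D}e^{h/2}\Big)^2\ge4\pi\int_De^h .
\end{equation}
Equality holds only if $e^{h/2}=c|f'|$ for a constant $c$ and a conformal map $f:D\to B_1$. By filling in holes and adding over components, (\ref{carl}) also holds with $D$ replaced by any smooth compact subset of $D$.

\begin{lemma}\label{l:isocap}
Let $w\in C^\infty(\Omega)$ with $\int_\Omega e^w<\infty$, and let $\Phi=\Phi_N$ for some $N\in\mathcal M$. Suppose that
\begin{equation}\label{iso}
\Big(\int_{\partial K}e^{w/2}\Big)^2\ge2\pi\,\frac{\Phi'(t)}{\Phi(t)}\int_Ke^w
\end{equation}
for all smooth compact $K\subset\Omega$ and all $t\in[\tau(K),0]$. Then
\begin{equation}\label{isocap}
e^w\prec\frac{\Phi}{\Phi(0)}\int_\Omega e^w .
\end{equation}
\end{lemma}
\pf Let $K$ be a smooth compact subset of a smooth open set $\Omega'\Subset\Omega$, and put $t_0=\tau_{\Omega'}(K)$. Let $g$ be harmonic in $\Omega'\setminus K$, with $g=t_0$ on $K$ and $g=0$ on $\partial\Omega'$. Then $\int_{\{g=s\}}|\nabla g|=2\pi$ for regular values $s\in(t_0,0)$.

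The set $K_s=\{g\le s\}$ satisfies $\tau_\Omega(K_s)\le s$, as the test function $\min\{g/s,1\}$ shows. The function $y(s)=\int_{K_s}e^w$ is nondecreasing. For almost every $s$, the Cauchy--Schwarz inequality and (\ref{iso}) give
\[
y'(s)\ge\int_{\{g=s\}}\frac{e^w}{|\nabla g|}\ge\frac1{2\pi}\Big(\int_{\{g=s\}}e^{w/2}\Big)^2\ge\frac{\Phi'(s)}{\Phi(s)}\,y(s).
\]
Hence $\int_Ke^w\le\Phi(t_0)\Phi(0)^{-1}\int_\Omega e^w$.

For a general compact set $K_0$, the number $\tau_\Omega(K_0)$ is the infimum of $\tau_{\Omega'}(K)$ over such pairs with $K\supset K_0$. This proves (\ref{isocap}).
\done

Take $N=0$ and use (\ref{carl}). For $h$ and $D$ as above we obtain
\begin{equation}\label{flat}
e^h\prec e^{2t}\int_De^h\qquad\mbox{in }D.
\end{equation}

The next proposition asks for no pointwise relation between the curvature measure $\nu$ and the metric $e^w$. This is what allows it to be applied to a system.

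\begin{proposition}\label{p:one}
Let $w,\nu\in C^\infty(\Omega)$ satisfy $\nu\ge0$, $-\Delta w\le\nu$ and $\int_\Omega e^w<\infty$. If $\nu\prec N$, then (\ref{iso}) and (\ref{isocap}) hold with $\Phi=\Phi_N$.
\end{proposition}
\pf By Lemma \ref{l:isocap} it is enough to prove (\ref{iso}). Filling in the holes of $K$ keeps $\tau(K)$ fixed, does not increase the perimeter, and does not decrease the mass. We may also add (\ref{iso}) over components. So assume that $K=\overline D$, where $D$ is a smooth Jordan domain with $\tau_\Omega(\overline D)\le t$.

Let $h$ be the harmonic function in $D$ that equals $w$ on $\partial D$. Let $u$ solve $-\Delta u=\nu$ in $D$, with $u=0$ on $\partial D$. The maximum principle gives $w\le h+u$.

By (\ref{grot}), $\nu\prec N(t+\cdot)$ in $D$. Lemma \ref{l:pot} then gives
\[
u\vartriangleleft U_N(t+\cdot)-U_N(t)\qquad\mbox{in }D.
\]
We apply Lemma \ref{l:prod} with $f=e^u$ and $\mu=e^h$, using (\ref{flat}). Together with (\ref{carl}) this yields
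\begin{align}
\int_De^w\le\int_De^{u}e^h&\le\Big(\int_De^h\Big)\int_{-\infty}^02e^{2s+U_N(t+s)-U_N(t)}\,ds\nonumber\\
&=2\,\frac{\Phi_N(t)}{\Phi_N'(t)}\int_De^h\le\frac1{2\pi}\,\frac{\Phi_N(t)}{\Phi_N'(t)}\Big(\int_{\partial D}e^{w/2}\Big)^2.\label{chain}
\end{align}
This is (\ref{iso}).
\done

\section{Estimates on subsolutions and on their differences}

\subsection{Proof of Theorem \ref{t:comp}}

Suppose first that $\Omega$ is smooth and $w\in C^\infty(\overline\Omega,\R^n)$. Define
\[
m_i(t)=\sup\Big\{\int_Ke^{w_i}:\ K\subset\Omega\mbox{ compact},\ \tau(K)\le t\Big\}.
\]
By (\ref{flat}) with $h=0$ we have $m_i(t)\le Ce^{2t}$, so $m\in\mathcal M^n$. By construction $e^{w_j}\prec m_j$ for all $j$. Therefore
\[
-\Delta w_i\le\nu_i:=\sum_ja_{ij}e^{w_j},\qquad\nu_i\prec(Am)_i .
\]
Since $\int_\Omega e^{w_i}\le\rho_i$, Proposition \ref{p:one} gives $e^{w_i}\prec(\T m)_i$. Taking the supremum over $K$, we find
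\begin{equation}\label{closed}
m\le\T m .
\end{equation}
Up to this point we have not used that $\rho\in\mathcal P$. If $\rho\in\mathcal P$, Proposition \ref{p:radial} gives $m\le M$, with $M$ as in (\ref{M}). This is (\ref{comp}).

In general, exhaust $\Omega$ by smooth simply connected domains $\Omega'\Subset\Omega$. The masses in $\Omega'$ are at most $\rho$, and $\tau_{\Omega'}(K)$ decreases to $\tau_\Omega(K)$. So (\ref{comp}) holds in $\Omega$.

Finally, $r(\overline B_\varepsilon(x))=(1+o(1))\,\varepsilon/R_\Omega(x)$ as $\varepsilon\to0$. Dividing (\ref{comp}) by $\varepsilon^2$ gives the pointwise bound.
\done

\subsection{Proof of Theorem \ref{t:bol}}

Write $L_i=\int_{\partial\Omega}e^{w_i/2}$, and let $m$ be as above.

{\bf Step 1. The inequalities.} The computation (\ref{chain}) is valid with $D=\Omega$, $t=0$, $w=w_i$ and $N=(Am)_i$. It reads
\[
L_i^2\ge2\pi(\T m)_i'(0).
\]
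By (\ref{closed}) and Lemma \ref{l:poh}, $\sum_iL_i^2\ge\frac12\Lambda_I(\rho)$. This is (\ref{bol}).

If $\rho\in\mathcal P$, Theorem \ref{t:comp} allows us to take $N=(AM)_i$ instead. Then $L_i^2\ge2\pi M_i'(0)=4\pi^2e^{b_i}$, which is (\ref{boli}). For conformal pullbacks of $V$, (\ref{boli}) is an equality. So is (\ref{bol}), by Lemma \ref{l:poh}.

{\bf Step 2. The case of equality.} Suppose that (\ref{boli}) is an equality for some $i$. Then all the inequalities in (\ref{chain}) are equalities, with $N=(AM)_i$. The first gives $w_i=h+u$. The last allows us to assume, after a conformal change of variables, that $\Omega=B_1$ and $h$ is constant.

The middle one is equality in Lemma \ref{l:prod}. So for almost every $s\in(0,U_N(-\infty))$, the set $K_s=\{u\ge s\}$ is smooth and satisfies
\[
|K_s|=\pi e^{2\tau(K_s)},\qquad U_N(\tau(K_s))=s.
\]
The first identity is equality in the classical isocapacitary inequality, and it forces $K_s$ to be a disk centered at $0$. Indeed, in the proof of Lemma \ref{l:isocap} almost every level line of $g$ must be a circle on which $|\nabla g|$ is constant, and so $g=\log|x|$ outside $K_s$. Hence $u=U_N(\log|x|)=V_i-b_i$. Since $w_i$ and $V_i$ have the same mass, $w_i=V_i$.

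It follows that $\sum_ja_{ij}e^{w_j}=-\Delta u=\sum_ja_{ij}e^{V_j}$. Let $j$ be an index with $a_{ij}>0$. Using (\ref{comp}) for every component, we conclude that $\int_{B_r}e^{w_j}=\int_{B_r}e^{V_j}$ for all $r<1$. Differentiating at $r=1$ and applying the Cauchy--Schwarz inequality gives
\[
L_j^2\le2\pi\int_{\partial B_1}e^{w_j}=4\pi^2e^{b_j}.
\]
So (\ref{boli}) is an equality for $j$, and $w_j$ is constant on $\partial B_1$. The argument above then applies to $j$ in the same coordinates, and gives $w_j=V_j$. By irreducibility, $w=V$.
\done

\subsection{Proof of Theorem \ref{t:sci} and Corollary \ref{cor}}

We take the subsolution $w$ as the reference and put
\[
\phi_i=w_i-v_i,\qquad f_i=(e^{w_i}-e^{v_i})^+=\big(1-e^{-\phi_i^+}\big)e^{w_i}.
\]
By (\ref{pair}),
\begin{equation}\label{diff}
-\Delta\phi_i\le\sum_ja_{ij}f_j,\qquad\limsup_{x\to\partial\Omega}\phi_i\le0 .
\end{equation}

{\bf Step 1. Proof of (1).} Let $V^{(k)}$ be the radial functions in (\ref{iter}). Set
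\[
N_i^0=M_i,\qquad N_i^{k+1}(t)=\int_{B_{e^t}}\big(e^{V_i}-e^{V_i^{(k)}}\big),\qquad\Psi_i^k=U_{(AN^k)_i}.
\]
Then $\Psi_i^k(\log|x|)=V_i(x)-V_i^{(k)}(x)$ for all $k\ge0$. We claim that $f_i\prec N_i^k$ for all $i$ and $k$.

For $k=0$ this follows from $f_i\le e^{w_i}$ and Theorem \ref{t:comp}. Assume it for some $k$. By (\ref{diff}) and Lemma \ref{l:pot}, $\phi_i\vartriangleleft\Psi_i^k$. Since $e^{w_i}\prec M_i$, Lemma \ref{l:prod} gives
\[
f_i\prec\int_{-\infty}^t\big(1-e^{-\Psi_i^k}\big)\,dM_i=N_i^{k+1}(t).
\]
This proves the claim. Hence $\int_\Omega f_i\le\lim_kN_i^k(0)=\rho_i-\underline\rho_i$.

{\bf Step 2. Proof of (2).} If $\rho\notin\mathcal P$, then $\Lambda_J(\rho)\le0$ for some $J\ne\emptyset$. So $(A\rho)_i\ge8\pi$ for some $i\in J$, and (\ref{sci}) holds.

Let $\rho\in\mathcal P$. Some $f_i$ is not identically zero, so $\underline\rho\ne\rho$ by Step 1. Since $\underline\rho\le\rho$, identity (\ref{two}) provides an index $i$ with $(A\rho)_i+(A\underline\rho)_i\ge8\pi$. Step 1 also gives
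\[
\int_\Omega e^{v_j}\ge\rho_j-\int_\Omega f_j\ge\underline\rho_j,\qquad j\in I.
\]
These two facts imply (\ref{sci}).
\done

\noindent{\bf Proof of Corollary \ref{cor}.} Let $u$ and $\widetilde u$ solve the Gelfand system, and suppose that the mass vector of $u$ lies in $\mathcal S$. Theorem \ref{t:sci}(1), with $w_i=u_i+\log h_i$ and $v_i=\widetilde u_i+\log h_i$, gives $u\le\widetilde u$. If $\rho\in\mathcal P\setminus\mathcal S$, then $V-b$ is a non-minimal solution on $B_1$ with $h_i=e^{b_i}$.

For (2), apply the pointwise bound of Theorem \ref{t:comp} on $B_R$ and let $R\to\infty$.
\done

\section{Proof of Theorem \ref{t:mf}}

Let $G$ be the Dirichlet Green operator of $\Omega$, and let $C_0$ be the space of continuous functions on $\overline\Omega$ that vanish on $\partial\Omega$. A bounded simply connected domain is regular for the Dirichlet problem, so $G:L^2(\Omega)\to C_0$ is compact. The solutions of (\ref{mf}) are the fixed points of the compact $C^1$ map
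\[
\mathcal F:C_0^n\to C_0^n,\qquad\mathcal F(u)_i=\sum_ja_{ij}G\mu_j,\qquad\mu_j=\rho_j\frac{h_je^{u_j}}{\int_\Omega h_je^{u_j}}.
\]
If $u$ is a solution, then $w_i=\log\mu_i$ defines a subsolution with mass vector $\rho$, because $\Delta\log h_i\ge0$.

\subsection{The a priori bound}

Let $\rho\in\mathcal P$, and let $u=s\mathcal F(u)$ with $0<s\le1$. Then $\log(s\mu_i)$ defines a subsolution with masses $s\rho\le\rho$. Theorem \ref{t:comp} gives $s\mu_j\prec M_j$. By Lemma \ref{l:pot},
\[
0\le u_i\le U_{(AM)_i}(-\infty)=V_i(0)-b_i .
\]
Consequently $\mathrm{Id}-\mathcal F$ has Leray--Schauder degree $1$ on large balls, and a solution exists. On $B_1$ with $h_i\equiv1$, the solution $V-b$ attains the bound. This proves (1).

\subsection{Non-degeneracy and uniqueness}

Fix a solution $u$. For bounded $\psi=(\psi_1,\dots,\psi_n)$ put
\[
\mathcal B(\psi)=\sum_{i,j}a_{ij}\int_\Omega\mu_i\psi_i\,G(\mu_j\psi_j),\qquad\|\psi\|^2=\sum_i\int_\Omega\mu_i\psi_i^2 .
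\]

\begin{proposition}\label{p:gap}
Assume (a) or (b). If $\psi\ne0$ and $\int_\Omega\mu_i\psi_i=0$ for all $i$, then $\mathcal B(\psi)<\|\psi\|^2$.
\end{proposition}
\pf Case (b) is treated in Appendix \ref{app}. Assume that $\rho\in\mathcal S$.

The operator $\chi\mapsto(\sum_ja_{ij}G(\mu_j\chi_j))_{i\in I}$ is compact and self-adjoint for the norm $\|\cdot\|$, and it preserves positivity. So its largest eigenvalue $\kappa>0$ has an eigenfunction $\chi\ge0$. This eigenfunction belongs to $C_0^n$ and is smooth in $\Omega$.

Suppose that $\kappa>1$. For small $\varepsilon>0$,
\[
-\Delta(\varepsilon\chi_i)=\frac\varepsilon\kappa\sum_ja_{ij}\mu_j\chi_j\le\sum_ja_{ij}\mu_j\big(1-e^{-\varepsilon\chi_j}\big).
\]
Thus $v=w-\varepsilon\chi$ satisfies (\ref{pair}). Theorem \ref{t:sci}(1) gives $\chi=0$, a contradiction. Hence $\kappa\le1$.

Now let $\psi$ be as in the statement. We may assume that $\mathcal B(\psi)>0$. Then there are indices with $a_{ij}>0$, $\psi_i\ne0$ and $\psi_j\ne0$. These two functions change sign, and the Green's function is positive. Therefore
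\[
\mathcal B(\psi)<\mathcal B(|\psi_1|,\dots,|\psi_n|)\le\|\psi\|^2 .
\]
\done

Suppose that $\mathcal F'(u)\phi=\kappa\phi$, with $\phi\ne0$ and $\kappa\ge1$. Put $\psi_i=\phi_i-\rho_i^{-1}\int_\Omega\mu_i\phi_i$. The equation reads
\[
\kappa\phi_i=\sum_ja_{ij}G(\mu_j\psi_j),
\]
so $\psi\ne0$. Multiplying by $\mu_i\psi_i$, integrating and summing gives $\kappa\|\psi\|^2=\mathcal B(\psi)$. This contradicts Proposition \ref{p:gap}.

Thus $\mathcal F'(u)$ has no eigenvalue in $[1,\infty)$. Every solution is therefore non-degenerate and has Leray--Schauder index $+1$. In both cases $\rho\in\mathcal P$ (for (b), see Appendix \ref{app}), so the total degree is $1$. Hence there is exactly one solution. This proves (2).

\subsection{Symmetry}

Let $v$ be the reflection of $w$ in the line. Let $D$ be a component of the part of $\Omega$ lying on one side of the line. Then $D$ is simply connected, and $w-v$ tends to zero at $\partial D$. Since $h_i$ is symmetric, both sides of the differential inequality in (\ref{pair}) equal $\Delta\log h_i$. Moreover,
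\[
\sum_ja_{ij}\int_D\big(e^{v_j}+e^{w_j}\big)\le\sum_ja_{ij}\rho_j<8\pi,\qquad i\in I.
\]
Theorem \ref{t:sci}(2) gives $w\le v$ in $D$. Exchanging the roles of $v$ and $w$ gives $w=v$. This proves (3), and completes the proof of Theorem \ref{t:mf}.
\done

\appendix
\section{The spectral estimate under $(\mathcal H_2)$}\label{app}

Here we prove Proposition \ref{p:gap} in case (b). The row sums of $A^{-1}$ are nonnegative and not all zero, so $\lambda=(\sum_{i,j}a^{ij})^{-1}$ is positive.

{\bf Step 1. An inequality for $A$.} We claim that
\begin{equation}\label{lor}
\sum_{i,j}a_{ij}x_ix_j\le\lambda\Big(\sum_ix_i\Big)^2\qquad\mbox{for all }x\in\R^n .
\end{equation}
The off-diagonal entries of $A^{-1}$ are nonnegative, so its largest eigenvalue has a nonnegative eigenvector. This must be the Perron vector of the irreducible matrix $A$. Hence the Perron root, which is simple, is the only positive eigenvalue of $A$.

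The vector $p=\lambda A^{-1}(1,\dots,1)^T$ satisfies $\sum_ip_i=1$ and $p^TAp=\lambda>0$. So $A$ is nonpositive on the $A$-orthogonal complement of $p$, which is $\{\sum_ix_i=0\}$. Writing $x=(\sum_ix_i)p+y$ gives (\ref{lor}).

Condition (b) says that $\lambda\sum_i\rho_i<8\pi$. By (\ref{lor}) it implies that $\rho\in\mathcal P$.

{\bf Step 2. Reduction to one metric.} Put $\mu=\sum_i\mu_i$. The convexity of $x\mapsto\log\sum_ie^{x_i}$ and (\ref{lor}) give
\[
-\Delta\log\mu\le\frac1\mu\sum_i\mu_i(-\Delta\log\mu_i)\le\frac1\mu\sum_{i,j}a_{ij}\mu_i\mu_j\le\lambda\mu .
\]
Let $\lambda'=8\pi/\sum_i\rho_i>\lambda$ and $e^W=\lambda'\mu$. Then $\Delta W+e^W\ge0$ and $\int_\Omega e^W=8\pi$.

{\bf Step 3. The scalar estimate.} The following inequality is due in essence to \cite{Su,CCL}:
\begin{equation}\label{suz}
\inf_{c\in\R}\int_\Omega(\phi-c)^2e^W\le\int_\Omega|\nabla\phi|^2,\qquad\phi\in H_0^1(\Omega).
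\end{equation}
We recall the proof. The function $\mathcal I(a)=\sqrt{a(8\pi-a)/2}$ is concave on $[0,8\pi]$ and symmetric about $4\pi$. So $\mathcal I(a\pm a')\le\mathcal I(a)+\mathcal I(a')$ whenever all the arguments lie in $[0,8\pi]$. Applying (\ref{bol1}) to each boundary curve gives
\[
\int_{\partial K}e^{W/2}\ge\mathcal I\Big(\int_Ke^W\Big)
\]
for every smooth compact $K\subset\Omega$.

Let $\phi\in C_c^\infty(\Omega)$, and let $s\ne0$ be a regular value. One of the sets $\{\phi\ge s\}$, $\{\phi\le s\}$ is compact. By the symmetry of $\mathcal I$, the curve $\{\phi=s\}$ has length at least $\mathcal I(\int_{\{\phi>s\}}e^W)$ in the metric $e^W|dx|^2$.

Now $\mathcal I$ is the isoperimetric profile of the round sphere of area $8\pi$. So the equimeasurable symmetric rearrangement of $\phi$ onto that sphere does not increase the Dirichlet integral. The first nonzero eigenvalue of this sphere is $1$, and (\ref{suz}) follows.

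{\bf Step 4. Completing the proof.} Let $f=\sum_i\mu_i\psi_i$, so that $\int_\Omega f=0$. Inequality (\ref{suz}) with $\phi=Gf$, together with the Cauchy--Schwarz inequality, gives $\int_\Omega f\,Gf\le\int_\Omega f^2e^{-W}$.

The matrix with entries $\int_\Omega\mu_i\psi_i\,G(\mu_j\psi_j)$ is positive semidefinite. So (\ref{lor}) yields
\[
\mathcal B(\psi)\le\lambda\int_\Omega f\,Gf\le\frac\lambda{\lambda'}\int_\Omega\frac{f^2}\mu\le\frac\lambda{\lambda'}\|\psi\|^2<\|\psi\|^2 .
\]
\done

\end{document}
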